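# Integrable equations in 2+1 dimensions: deformations of dispersionless limits with a reducible dispersion relation

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify integrable equations of breaking soliton type,
$$u_t=\varphi(u,w)u_x+\psi(u,w)u_y+\text{dispersive terms},\qquad w_x=u_y,$$
of any order. This class was left open by Ferapontov, Moro and Novikov. We assume that the dispersionless limit is linearly nondegenerate and does not integrate to a Hamilton–Jacobi equation. The equation then inherits all hydrodynamic reductions of its limit if and only if it has the form $u_t=\mathcal R(u_y)+K$, where $\mathcal R$ is one of five explicit recursion operators and $K$ is a flow of the corresponding hierarchy. In particular, there are exactly five equations of order three. Inheritance is proved to all orders in the dispersion parameter.

## 1 Introduction

In 1+1 dimensions, homogeneous polynomial integrable equations of positive weight have been classified in all orders [13]. In 2+1 dimensions nonlocal variables appear, and much less is known. Ferapontov, Moro and Novikov [9] studied the class
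$$u_t=F=\varphi u_x+\psi u_y+\eta w_y+\epsilon F_1+\dots+\epsilon^{N-1}F_{N-1},\qquad w_x=u_y. \tag{1}$$
Here $\varphi,\psi,\eta$ are functions of $u,w$. Each $F_j$ is a polynomial in the $x$- and $y$-derivatives of $u,w$, with $j+1$ differentiations in every term and with coefficients depending on $u,w$.

Following [8], they call (1) integrable if the hydrodynamic reductions of its dispersionless limit deform into reductions of the full equation. They listed the integrable cases with $N=3$ and $\eta\neq0$. Novikov and Ferapontov [12] did the same for $N=5$, again with $\eta\ne0$.

For $\eta=0$ the dispersion relation of the limit is reducible, and in [9, Sect. 1, Remark 2] this case is set aside as inaccessible to the method. It contains the breaking soliton equation of Calogero and Bogoyavlenskii [1, 2]. Further examples come from recursion operators [3] and from Miura and reciprocal transformations [1, 6, 14, 15], but we know of no classification. We give one here for every $N$, using the definition of [9].

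From now on $\eta=0$. All functions are complex analytic, and all statements are local. As in [12], an equation has *order* $N\ge2$ if $F_{N-1}$ actually contains an $N$-th derivative of $u$ or $w$. We assume that
$$\Delta(\mu)=\varphi_u+(\varphi_w+\psi_u)\mu+\psi_w\mu^2\not\equiv0,\qquad \kappa=\varphi_w-\psi_u\not\equiv0. \tag{2}$$
The first condition is the linear nondegeneracy required in [9]. To interpret the second, put $u=\theta_x$, $w=\theta_y$. Then $\kappa\equiv0$ means that the limit is the $x$-derivative of a Hamilton–Jacobi equation $\theta_t=H(\theta_x,\theta_y)$.

The classification rests on two observations.

- **If $\kappa\ne0$, all hydrodynamic reductions have one phase.**

Indeed, consider a reduction $R^i_y=\mu^iR^i_x$, $R^i_t=\lambda^iR^i_x$ in the sense of [7], with distinct $\mu^i$ and $\partial_iu\ne0$. Then $\partial_iw=\mu^i\partial_iu$ and $\lambda^i=\varphi+\psi\mu^i$. For $i\neq j$, the commutativity condition $(\mu^j-\mu^i)\partial_j\lambda^i=(\lambda^j-\lambda^i)\partial_j\mu^i$ becomes
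$$\varphi_u+\varphi_w\mu^j+\psi_u\mu^i+\psi_w\mu^i\mu^j=0.$$
Antisymmetrising gives $\kappa(\mu^j-\mu^i)=0$, which is impossible. The definition of [9] therefore takes the following form.

**Definition.** *Equation (1) is integrable if, for every germ $f(u)$ with $\Delta(f')\ne0$ at $w=f(u)$, there is a formal series*
$$W=f(u)+\epsilon W^{(1)}+\epsilon^2W^{(2)}+\dots \tag{3}$$
*such that the flows $u_y=D_xW$ and $u_t=F|_{w=W}$ commute. Here $W^{(j)}$ is a polynomial in $u_x,u_{xx},\dots$ with $j$ differentiations in every term and coefficients analytic in $u$. The $y$-derivatives in $F$ are computed from the first flow.*

- **The dispersion curves of these reductions are essentially arbitrary, so inheritance gives algebraic identities which are exact in $\epsilon$.**

These identities express the vanishing of wave amplitudes on resonant manifolds, an idea due to Zakharov and Schulman [16]. We work with them in the symbolic representation [10, 11, 13].

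To state the result, introduce the operators
$$\mathcal Nw=2wu_x+4uw_x-\epsilon^2s\left(\frac{w_x}{s}\right)_{xx},\qquad s^2=c+c'u, \tag{A}$$
$$\mathcal Nw=z-\epsilon^2s\left(\frac zs\right)_{xx},\qquad z=\frac1u\left(\frac wu\right)_x,\qquad s^2=c+\frac{c'}{u^2}, \tag{B}$$
where the constants $c,c'$ are not both zero. Set $\mathcal R=\mathcal ND_x^{-1}$ and $K_0=u_x$. Put $K_1=\mathcal Nu$ in case (A) and $K_1=\mathcal N1$ in case (B), and let $K_{j+1}=\mathcal RK_j$ for $j\ge1$. We show in Sect. 2 that $K_j$ is local, of order $2j+1$.

Two equations are *equivalent* if they are related by translations of $u,w$, rescalings, Galilean transformations and the shears $x\to x-cy$, $w\to w+cu$.

**Theorem 1.** *An equation (1) of any order $N\geq 2$, with $\eta=0$ and satisfying (2), is integrable if and only if it is equivalent to*
$$u_t=\mathcal Nw+c_0K_0+\dots+c_jK_j,\qquad w_x=u_y, \tag{4}$$
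*with $\mathcal N$ of type (A) or (B) and constant $c_i$. In particular, $N$ is odd. For $N=3$ there are exactly five inequivalent equations:*
$$
\begin{aligned}
&\text{(I)} && u_t=2wu_x+4uu_y-\epsilon^2u_{xxy},\\
&\text{(II)} && u_t=2wu_x+4uu_y-2\epsilon^2\sqrt u\,(\sqrt u)_{xxy},\\
&\text{(III)} && u_t=z-\epsilon^2z_{xx},\\
&\text{(IV)} && u_t=z-\frac{\epsilon^2}{u}\,(uz)_{xx},\\
&\text{(V)} && u_t=z-\epsilon^2\,\frac{\sqrt{1-u^2}}{u}\left(\frac{uz}{\sqrt{1-u^2}}\right)_{xx},
\end{aligned}
$$
*where $z=u_y/u^2-wu_x/u^3$.*

**Remark.** The new content is the completeness of the list and the inheritance property. The examples themselves are all related to KdV:

- (I) and (II) are the breaking soliton equation and its modification [1, 2].
- (III) is a hodograph image of the potential modified equation.
- (IV) is an equation of Harry Dym type, related to the Schwarzian form of (I) [14].
- (V) is linked to (III) by a substitution of Calogero–Degasperis type [4, 15].

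We have not found (III) or (V) in this form in the literature.

Sufficiency is proved in Sect. 2. Necessity is proved in Sect. 3, which determines the linear terms, and Sect. 4, which determines the nonlinear ones.

## 2 Examples

**Proposition 1.** *For each operator (A), (B) there is a linear space $\mathcal S$ of series (3) such that:*

1. *every germ $f$ occurs as a leading term, and $1,u\in\mathcal S$;*
2. *the flows $\theta_\tau=W$, $W\in\mathcal S$, commute, where $u=\theta_x$;*
3. *for each $W\in\mathcal S$ there is $W^+\in\mathcal S$ with $\mathcal NW=D_xW^+$.*

By induction, $K_j\in D_x\mathcal S$. Hence $K_j$ is a differential polynomial of order $2j+1$, even in $\epsilon$, with a nonvanishing coefficient at the highest derivative. For $w=W\in\mathcal S$, the right hand side of (4) lies in $D_x\mathcal S$, so it commutes with $u_y=D_xW$. Thus Proposition 1 implies that all equations (4) are integrable. We prove it case by case.

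**Example 1: type (A), $s=1$.** The Lenard polynomials, defined by $R_0=1$ and $D_xR_{j+1}=\mathcal NR_j$, are homogeneous and give the commuting potential KdV flows. They satisfy $\partial_uR_{j+1}=(4j+2)R_j$ [10].

For a polynomial $f$, let $W_f$ be their linear combination with leading term $f$. Then $\partial_uW_f=W_{f'}$. Together with homogeneity, this shows that the coefficient of each monomial in $u_x,u_{xx},\dots$ is a fixed multiple of a fixed derivative of $f$.

The same formula defines $W_f$ for any analytic $f$ (compare [5]). At each order in $\epsilon$, properties 2 and 3 are identities in finitely many derivatives of the leading terms. They hold for polynomials, and hence in general.

**Example 2: type (A), $s\ne\mathrm{const}$.** A shift of $u$ adds a multiple of $D_x$ to $\mathcal N$, so we may take $s=v=\sqrt u$. Then
$$\mathcal NW=vD_x\bigl(4vW-\epsilon^2(W_x/v)_x\bigr). \tag{5}$$
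The substitution $\hat\theta=\theta+\epsilon v$ is invertible in formal series. It sends the flow $W$ to $\hat W=W+\epsilon W_x/(2v)$. The operator of Example 1, written for $\hat u=v^2+\epsilon v_x$, factorises as $(2v+\epsilon D_x)D_x(2v-\epsilon D_x)$. Therefore
$$\hat{\mathcal N}\hat W=\mathcal NW+\epsilon D_x\left(\frac{\mathcal NW}{2v}\right),$$
and the pull-back of the space of Example 1 has properties 1–3.

For type (B) we use the hodograph transformation $x=X(\theta)$, with $p=X_\theta=1/u$. The flow $\theta_\tau=W$ becomes $X_\tau=Z=-pW$. Put $\zeta=Z_\theta/s$. Then $\mathcal NW=D_xW^+$ reads $(Z^+/p)_\theta=ps\zeta-\epsilon^2s(\zeta_\theta/p)_\theta$, that is,
$$Z^+=pJ-\epsilon^2s\zeta_\theta,\qquad J_\theta=ps\zeta+\epsilon^2s_\theta\zeta_\theta/p. \tag{6}$$

**Example 3: type (B), $s=1$.** Take the space of Example 2 with independent variable $\theta$ and $v=p/2$. Consider all $Z$ such that $vZ_\theta=\hat W_\theta$ for some $\hat W$ in that space. These include $Z=1$ and $Z=p$.

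They induce commuting flows on $v^2$, so their commutators are constants. Every term of a commutator contains derivatives of $p$, so these constants vanish.

With $J=2\hat W$, formula (6) gives $Z^+=4v\hat W-\epsilon^2(\hat W_\theta/v)_\theta$. By (5), this expression belongs to our space for every $\hat W$, and its leading term is arbitrary. This proves properties 1–3.

**Example 4: type (B), $s^2=p^2+c$.** Let $\gamma'(p)=1/s$, so that $p_\theta=s\gamma_\theta$ and $s_\theta=p\gamma_\theta$. The formally invertible substitution $\hat X=X+\epsilon\gamma(p)$ gives $\hat p=p+\epsilon\gamma_\theta$ and $\hat Z=Z+\epsilon\zeta$.

Put $\hat J=J+\epsilon p\zeta$. The second equation in (6) becomes $\hat J_\theta=\hat p\hat Z_\theta$, and
$$\hat p\hat J-\epsilon^2\hat Z_{\theta\theta}=\hat pJ+\epsilon p^2\zeta-\epsilon^2s\zeta_\theta-\epsilon^3\zeta_{\theta\theta}=Z^++\epsilon Z^+_\theta/s.$$
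So the substitution carries (6) to the recursion of Example 3, and we again take the pull-back. This proves Proposition 1. ∎

## 3 Classification of dispersion laws

Assume that (1) is integrable, and set $\epsilon=1$. We work at a generic point $(u_0,w_0)$. Identities obtained at generic points hold everywhere by analyticity.

### 3.1 Multi-wave solutions

Put $\theta=u_0x+w_0y+\xi$. Let $V_m(1,\dots,m)$ be the symbol of the part of $F$ of degree $m$ in $\xi$. It is the coefficient of $\prod_i a_ie^{k_ix+l_iy}$ when $\xi=\sum_i a_ie^{k_ix+l_iy}$.

The argument $i$ stands for the wave vector $(k_i,l_i)$. A set $I$ of indices stands for the sum $(k_I,l_I)$ of its wave vectors. The symbols are symmetric polynomials with the following properties:

- all terms of $V_m$ have degree between $m+1$ and $m+N$;
- $V_m$ vanishes if any wave vector vanishes;
- for $m\ge2$, the part of $V_m$ linear in $(k_m,l_m)$ is $(k_m\partial_u+l_m\partial_w)V_{m-1}$.

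Write $P=V_1$ and $V=V_2$. The cubic part of $V$ is
$$\varphi_uk_1k_2k_{12}+\varphi_w(l_1k_2^2+l_2k_1^2)+\psi_uk_1k_2l_{12}+\psi_wl_1l_2k_{12}. \tag{7}$$
Consequently there are polynomials $Q,U$ such that
$$V\bigl((k,l_1),(-k,l_2)\bigr)=Q(k,l_1)+l_{12}\,U(k,l_1,l_2),\qquad U=\kappa k^2+(\text{degree}\ge3). \tag{8}$$

The dispersion law is $\Omega=P/k=\varphi k+\psi l+\Lambda$. It has degree $N$ and may have a pole at $k=0$. Let $n+1$ be the degree of the lowest homogeneous component of $\Lambda$, and let $A(\mu)$ be its value at $(1,\mu)$. Throughout, $\mu$ is generic, so $A\Delta\ne0$. Set
$$E_I=\Omega(I)-\sum_{i\in I}\Omega(i).$$

With $a_i^2=0$ and $\xi_i=1$, consider
$$\xi=\sum_I\xi_I\prod_{i\in I}a_ie^{k_ix+l_iy+\Omega(i)t}.$$
This solves (1) if and only if
$$-k_IE_I\,\xi_I=\mathcal A_I:=\sum V_r(B_1,\dots,B_r)\,\xi_{B_1}\cdots\xi_{B_r}, \tag{9}$$
where the sum runs over the partitions of $I$ into $r\ge2$ blocks. This defines $\xi_I$ and the amplitudes $\mathcal A_I$ as rational functions.

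Now take a reduction (3) with $f(u_0)=w_0$, $f'(u_0)=\mu$ and $f''(u_0)\ne0$. Denote the symbols of $W$ by $L(k)=\mu k+\dots$ and $W_m(k_1,\dots,k_m)$. They are formal power series, and $W_m$ is divisible by $k_1\cdots k_m$. Letting the base point move along $w=f(u)$, we have $W_2=k_2L_u(k_1)+O(k_2^2)$.

Put $l_i=L(k_i)$ and $\delta_I=L(k_I)-l_I$. Then $k_IE_I$ is a power series with lowest term $Ak_I(k_I^{n+1}-\sum k_i^{n+1})$.

The series $L$ is not linear. Otherwise the quadratic terms of the commutator of the two flows would give $W_2E_{12}=0$, whereas $W_2=f''k_1k_2+\dots$. Thus $\delta_I\ne0$ for $|I|\ge2$, and the $y$-flow has a unique solution $\xi$ of the above form:
$$-\delta_I\,\xi_I=\sum W_r(k_{B_1},\dots,k_{B_r})\,\xi_{B_1}\cdots\xi_{B_r}. \tag{10}$$

Since the flows commute, the residual $u_t-F$ solves the linearised $y$-flow. It has no terms linear in the $a_i$, and $\delta_I\neq 0$, so it vanishes. Hence **(9) and (10) hold simultaneously when $l_i=L(k_i)$.**

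For two waves this gives
$$V\delta_{12}=k_{12}E_{12}W_2. \tag{11}$$
The coefficient of $k_2^2$ in (11) yields, at $l=L(k)$,
$$(\Omega_u+\mu\Omega_w)(L_k-\mu)=(\Lambda_k+\mu\Lambda_l)L_u. \tag{12}$$
The first factors on the two sides begin with $\Delta k$ and $(n+1)Ak^n$. If $L=\sum b_jk^j$, the coefficient of $k^j$ in (12) therefore expresses $j\Delta b_j$ through the $b_i$ and $b_i'=db_i/du$ with $i<j$.

### 3.2 The leading dispersive term

We use the following consequence of the theorem of Sanders and Wang [13]. Consider a nonlinear polynomial equation $u_t=\partial_x^mu+(\text{lower order terms})$, $m\geq2$, which is homogeneous when $\partial_x$ has weight 1 and $u$ has weight $\lambda>0$. If it has a polynomial symmetry linearly independent of $u_x$ and $u_t$, then $\lambda\in\{\tfrac12,1,2\}$.

**Lemma 1.** *One has $n=2$ and $Q=0$. The functions $\Omega$ and $L$ are odd.*

*Proof.* (a) Put $\tilde u=u-u_0$, and give it weight $n$. Take the reduction with $f=w_0+\mu\tilde u+\tilde u^3$. All terms of $Y=W-w_0-\mu\tilde u$ have weight greater than $n$. With coefficients evaluated at $(u_0,w_0)$, we therefore have
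$$F-(\varphi+\psi\mu)u_x-\psi D_xY=A\,\partial_x^{n+1}\tilde u+\Delta\,\tilde u\tilde u_x+(\text{higher weight}).$$
This flow commutes with $D_xY$, so their parts of lowest weight commute. The series $D_xY$ is nonzero and contains neither $\tilde u_x$ nor $\tilde u\tilde u_x$. The Sanders–Wang theorem gives $n\le2$.

(b) Suppose that $\Omega$ is not odd. Let $\Lambda_d$ be its lowest nonzero component of even degree $d$. By (12), the first even coefficient of $L$ is $b_d=\Lambda_d(1,\mu)f''/\Delta$.

Put $k_1=-k_2=k$ in (11), so that $l_{12}=2b_dk^d+\dots$. Since $\eta=0$, we have $P(0,l)=O(l^3)$. Hence
$$V=-P(0,l_{12})W_2/l_{12}=O(k^{2d+2}).$$
By (8), $Q(k,L(k))=-2\kappa b_dk^{d+2}+\dots$. But for generic $\mu$ the leading term of $Q(k,L(k))$ is the lowest component of $Q$ evaluated at $(k,\mu k)$, which does not depend on $f''$. This contradiction shows that $\Omega$ is odd. Thus $n=2$, and $L$ is odd by (12).

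(c) Along $k_{12}=0$, the series $\delta_{12}$ now has a simple zero, while $k_{12}E_{12}$ has at least a double zero. By (11), $Q(k,L(k))=0$. As $\mu$ is generic, $Q=0$. ∎

**Lemma 2.** *Any odd series $\mu k+b_3k^3+\dots$ with $b_3\ne0$ agrees, to any prescribed order, with the series $L$ of some reduction.*

*Proof.* By (12), $(2j+1)\Delta b_{2j+1}=3Ab'_{2j-1}+\dots$, where the omitted terms involve only $b_1,\dots,b_{2j-1}$ and $b'_1,\dots,b'_{2j-3}$. By induction, $b_{2j+1}$ is a nonzero multiple of $f^{(j+1)}$ plus a function of $u,f,\dots,f^{(j)}$. The derivatives of $f$ at $u_0$ can thus be chosen successively. ∎

Ideals of formal power series rings are closed. So any polynomial relation in the values of $L$ and $L_k$ which holds for all reductions, exactly or modulo a fixed ideal, also holds for every odd *polynomial* $L$ with $b_1=\mu$ and $b_3\ne0$. The values and first derivatives of such a polynomial can be prescribed freely at points with distinct nonzero squares.

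### 3.3 Resonance conditions

Set
$$\rho=\frac{\Omega_u+\mu\Omega_w}{\Lambda_k+\mu\Lambda_l}.$$

**Lemma 3.** *If $\Lambda_l\not\equiv0$, then $\rho_l=0$. If $\Lambda_l\equiv0$, then $\psi_w=0$ and $\varphi_w=2\psi_u$.*

*Proof.* Take $I=\{1,2,3\}$, $(k_1,k_2,k_3)=(k,-k-\sigma,\sigma)$ and $l_i=L(k_i)$, and expand in $\sigma$. Write $l=L(k)$ and $\nu=L_k(k)$. Then
$$l_2=-l-\nu\sigma+O(\sigma^2),\qquad l_3=\mu\sigma+O(\sigma^3),\qquad l_I=(\mu-\nu)\sigma+O(\sigma^2).$$

Each $\delta_J$ with $|J|\ge2$ has a simple zero at $\sigma=0$. By (10) and the divisibility of the $W_m$, we get $\xi_{13},\xi_{23}=O(1)$ and $\xi_{12},\xi_I=O(\sigma^{-1})$. Since $P$ is even, $P(0,l_I)=O(\sigma^4)$. Equation (9) therefore gives
$$V_3+\xi_{12}V(12,3)+\xi_{13}V(13,2)+\xi_{23}V(1,23)=O(\sigma^3). \tag{13}$$

We compute how the terms of order $\sigma^2$ depend on $\nu$. Below, $r_0,\dots,r_5$ are rational functions of $k,l,\mu$, and $U_0=U(k,l,-l)\ne0$.

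Since $Q=0$, we have $V(1,2)=-\sigma(r_0+\nu U_0)+O(\sigma^2)$. The part of $V_3$ linear in the third wave vector is a derivative of $V(1,2)$, so
$$V_3=\sigma^2(r_1+\nu r_2)+O(\sigma^3).$$

Next, $E_{12}=\sigma(\Lambda_k+\nu\Lambda_l)+O(\sigma^2)$ and $V(12,3)=l_I(\kappa\sigma^2+O(\sigma^3))$. Hence
$$\xi_{12}V(12,3)=-\sigma^2(\mu-\nu)\,\kappa\,\frac{r_0+\nu U_0}{\Lambda_k+\nu\Lambda_l}+O(\sigma^3).$$

Finally, (9) and the oddness of $\rho$ give
$$\xi_{13}=-\rho+\sigma r_3+O(\sigma^2),\qquad \xi_{23}=\rho+\sigma(r_4+\nu\rho_l)+O(\sigma^2).$$
Also $V(13,2)=l_IU(k+\sigma,l_{13},l_2)$ and $V(1,23)=l_IU(k,l_1,l_{23})$. To first order in $\sigma$, these two values of $U$ have the same $\nu$-dependent term, which cancels in (13). We obtain
$$r_1+\nu r_2+(\mu-\nu)\left[r_5+\nu U_0\rho_l-\kappa\,\frac{r_0+\nu U_0}{\Lambda_k+\nu\Lambda_l}\right]=0.$$

By Lemma 2, this holds for independent $k,l,\nu$. Consider the terms of order $\nu^2$ as $\nu\to\infty$. If $\Lambda_l\ne0$, they give $\rho_l=0$. If $\Lambda_l=0$, they give $\rho_l=\kappa/\Lambda_k$, that is, $\psi_u+\mu\psi_w=\varphi_w-\psi_u$. ∎

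**Lemma 4.** *Suppose that $\Omega$ is a polynomial. Let $S(k_1,\dots,k_m)$ be an irreducible factor of $k_IE_I$ which vanishes at the origin and is not proportional to any $k_i$ or $k_i\pm k_j$. Then $S$ divides the polynomial*
$$\hat{\mathcal A}_I=\mathcal A_I\prod_{J\subsetneq I,\ |J|\ge2}k_JE_J,$$
*in which the $l_i$ are independent variables.*

*Proof.* Let $\Pi$ be the product of all $\delta_J$ with $J\subseteq I$ and $|J|\ge2$. By (10), $\xi_I\Pi$ is a power series. By (9), $S$ then divides $\hat{\mathcal A}_I(k,L(k))\,\Pi$ in $\mathbb C[[k_1,\dots,k_m]]$.

By Lemma 2, the same holds for odd polynomials $L$. Since $S$ is irreducible and $S(0)=0$, the divisibility then holds in the polynomial ring.

At a generic point of $S=0$ the $k_i^2$ are distinct and nonzero. There each $\delta_J$ is a nonzero function of $L$, and the values $L(k_i)$ are arbitrary. Hence $\hat{\mathcal A}_I$ vanishes at this point for all $l_i$. ∎

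In particular, for polynomial $\Omega$,
$$\mathcal A_I=0\quad\text{on the hyperplane }k_I=0,\qquad |I|\ge3. \tag{14}$$

### 3.4 Solution of the conditions

**Case 1: $\Lambda_l\equiv0$.** We show that this case does not occur. Here $\Lambda=Ak^3+\dots$ is a polynomial in $k$, and $\psi_u=\kappa\ne0$. After the substitution $l_i\to l_i-\varphi_uk_i/(3\kappa)$, the cubic form (7) becomes
$$V^0=\kappa\bigl[l_1k_2(k_1+2k_2)+l_2k_1(2k_1+k_2)\bigr].$$

Take $I=\{1,2,3,4\}$. The lowest part of $E_I$ is a multiple of the irreducible cubic $k_I^3-\sum k_i^3$. So $E_I$ has a unique irreducible factor $S$ vanishing at the origin, and its lowest part is a multiple of the same cubic.

Apply Lemma 4 and take the terms of lowest degree. The symbols $V_3,V_4$ do not contribute to them. Thus the amplitude $\mathcal A^0_I$, computed from $Ak^3$ and $V^0$ alone, vanishes on $k_I^3=\sum k_i^3$ wherever it is defined.

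Evaluate it at
$$(k_1,\dots,k_4)=(r,1,1,1),\qquad (l_1,\dots,l_4)=(1,0,0,0),\qquad 3r^2+9r+8=0.$$
This point lies on the cubic. Since $r$ is not real, no denominator vanishes.

The waves $2,3,4$ do not interact with each other, so they must be attached to wave 1 one at a time. This gives six equal terms, each with numerator $\kappa^3(r+2)(r+3)(r+4)\ne0$. Hence $\mathcal A^0_I\ne0$, a contradiction.

**Case 2: $\Lambda_l\not\equiv0$.** By Lemma 3,
$$\Omega_u+\mu\Omega_w=\rho\,(\Lambda_k+\mu\Lambda_l) \tag{15}$$
with $\rho$ independent of $l$. Evaluating at $l=\mu k$ gives $\rho=\Delta/(3Ak)+O(k)$.

Write $\Lambda=\sum_{j\ge-1}\lambda_j(l)k^j$. The coefficient of $k^{-3}$ in (15) gives $\lambda_{-1}=0$. The coefficient of $k^{-1}$ then gives $\lambda_1+\mu\lambda_0'=0$ for generic $\mu$. Thus $\Lambda$ is a polynomial divisible by $k^2$.

Let $\alpha(k)l^d$ be its highest term in $l$, and let $\alpha$ vanish to order $j\ge2$ at $k=0$. The coefficient of $l^d$ on the right of (15) vanishes to order exactly $j-2$. On the left it is $O(k^j)$, apart from the term $\psi_u+\mu\psi_w$ when $d=1$. Hence $d=1$, $j=2$, and $\psi$ is not constant. We may write
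$$\Omega=l\omega+\chi,\qquad \omega=\psi+\alpha,\qquad \alpha=ak^2+\dots,\quad a\ne0,$$
where $\omega$ is an even and $\chi$ an odd polynomial in $k$.

Now (15) splits into
$$\omega_u+\mu\omega_w=\rho\,\omega_k,\qquad \chi_u+\mu\chi_w=\rho\,(\chi_k-\varphi+\mu\alpha).$$
Eliminating $\rho$ and comparing powers of $\mu$, we find
$$\omega_w=0,\qquad \rho=\frac{\omega_u}{\omega_k},\qquad \pi:=\chi_w=\rho\alpha,\qquad \chi_u=\rho(\chi_k-\varphi).$$
In particular $\psi=\psi(u)$, $\psi'\ne0$ and $\varphi_w=\psi'/2$. Differentiating the last equation in $w$ gives
$$\pi_u=\rho\,(\pi_k-\psi'/2). \tag{16}$$

**Proposition 2.** *Up to equivalence, $\omega=4u-k^2$ or $\omega=(1-k^2)/u^2$.*

*Proof.* Let $\mathcal D=\partial_u-\rho\,\partial_k$. Then $\mathcal D\alpha=-\psi'$ and $\mathcal D\pi=-\rho\psi'/2$. Hence $\beta=\pi^2/\alpha$ satisfies $\mathcal D\beta=0$, that is, $\beta_u\omega_k=\beta_k\omega_u$.

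Suppose that $\beta$ has a zero or a pole at a root $k_0(u)$ of $\alpha$. The leading term of the last identity at $k_0$ gives $\frac{d}{du}\omega(k_0(u),u)=0$, contradicting $\psi'\ne0$. So $\beta$ is a polynomial coprime to $\alpha$.

From $\alpha\beta=\pi^2$ we get $\alpha=q^2$, $\beta=\tilde q^2$ and $\rho=\tilde q/q$, with coprime polynomials $q,\tilde q$ in $k$. They satisfy
$$\psi'+2qq_u=2\tilde qq_k,\qquad q\tilde q_u=\tilde q\tilde q_k. \tag{17}$$
Since $\rho=\omega_u/\omega_k$, we have $\deg\tilde q\le\deg q+1$. The second equation then forces $\tilde q_k=cq$ and $\tilde q_u=c\tilde q$ for some $c=c(u)$.

If $c=0$, then $\tilde q$ is constant. Comparing degrees in the first equation gives $q_u=0$, and then $\deg q=1$.

If $c\ne0$, then $\tilde q=B(u)H(k)$ and $q=C(u)H'(k)$. Differentiating the first equation of (17) in $k$ gives
$$BHH'''=(2C'-B)H'H''.$$
As $H$ is coprime to $H'$, it divides $(2C'-B)H''$, which must therefore vanish. Hence $H'''=0$, and again $\deg q=1$.

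Thus $\alpha=ak^2$, and
$$k\rho=g_0+g_2k^2,\qquad g_0=\frac{\psi'}{2a},\qquad g_2=\frac{a'}{2a}. \tag{18}$$
Equation (16) becomes $2a\psi''=3a'\psi'$ and $2aa''=3a'^2$. So $a^{-1/2}$ is affine in $u$, and $\psi'$ is proportional to $a^{3/2}$. Translations, rescalings and a Galilean transformation give the two stated forms. ∎

These are the functions $\omega$ of types (A) and (B).

## 4 Classification of dispersive equations

We now have $\Omega=l(\psi+ak^2)+\chi(k)$, with $\chi$ odd. For $|J|\ge2$,
$$E_J=a\sum_{i\in J}l_i(k_J^2-k_i^2)+\chi(k_J)-\sum_{i\in J}\chi(k_i).$$
This polynomial has degree $N$ and no terms of degree below three. It is irreducible, because it is linear in the $l_i$ with coprime coefficients.

Let $J=\{1,\dots,m\}$ and $I=J\cup\{m+1\}$. On the hyperplane $k_I=0$, use the coordinates $k_1,\dots,k_m,l_1,\dots,l_{m+1}$. We shall use the following fact twice.

$(\ast)$ *The polynomial $E_J$ divides neither a nonzero polynomial in the $k_i$ alone, nor $E_{I\setminus j}$ for $j\le m$, nor $V(J,m+1)$.*

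Indeed, $E_J$ depends on $l_j$, while $E_{I\setminus j}$ does not. Also $V(J,m+1)=l_IU$ by (8), and both factors have nonzero terms of degree below three.

### 4.1 Quadratic terms

For three waves, (14) reads
$$V_3=\sum_{\rm cyclic}\frac{V(1,2)\,V(12,3)}{k_{12}E_{12}},\qquad k_1+k_2+k_3=0.$$
The left hand side is a polynomial. By $(\ast)$, it follows that $V=E_{12}G$, where $G$ is a symmetric polynomial. Since $\deg V\le N+2$, we have $\deg G\le2$.

Comparing the terms linear in the second wave vector gives $G(1,0)=k_1\rho(k_1)$. By (18),
$$G=g_0+g_2(k_1^2+k_2^2)+h_1k_1k_2+h_2(k_1l_2+k_2l_1)+h_3l_1l_2.$$
The three-wave identity becomes
$$V_3=a\,l_{123}\sum_{\rm cyclic}k_3\,G(1,2)\,G(12,3).$$

Eliminate $k_2$. The coefficient of $l_2^3$ on the right is
$$a(k_1+k_3)(h_2k_1+h_3l_1)(h_2k_3+h_3l_3).$$
On the left, this coefficient has no part linear in $(k_3,l_3)$, because $(k_3\partial_u+l_3\partial_w)V(1,2)$ is at most quadratic in $l_2$. Hence $h_2=h_3=0$.

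So at a given point, $V$ is determined by $\Omega$, by $g_0,g_2$, and by the single number $e=2g_2-h_1$. This number can be read off from
$$V\bigl((k,l_1),(-k,l_2)\bigr)=-ak^2l_{12}\,(g_0+ek^2). \tag{19}$$

Let us compute $e$ for equations (4). Total $x$-derivatives, including the $K_j$, do not contribute to (19). Modulo such terms, the dispersive part of $\mathcal Nw$ is $-s_{xx}u_y/s$ in case (A) and $-s_{xx}z/s$ in case (B). In both cases it contributes $-a(s'/s)k^4l_{12}$. Therefore
$$e=s'/s. \tag{20}$$
The choice $s^2=1+c\,(\psi(u)-\psi(u_0))$ gives $e(u_0)=c\,\psi'(u_0)/2$, which is arbitrary.

### 4.2 Higher terms

Let $F$ be integrable and normalised as in Proposition 2. Choose $\mathcal N$ with the same $\omega$ and the same $e(u_0)$.

The dispersion law of $K_j$ is an odd polynomial in $k$ of degree exactly $2j+1$. So we can choose constants $c_j$ for which
$$\tilde F=\mathcal Nw+\sum_{2j+1\le N}c_jK_j$$
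has the same $\chi$ as $F$ at $(u_0,w_0)$. Then $F$ and $\tilde F$ have the same $V_1$ and $V_2$ at this point. By Sect. 2, $\tilde F$ is integrable, so (14) holds for both.

We prove by induction that all their symbols agree at $(u_0,w_0)$. Suppose they agree below some $m\ge3$, and put $T=V_m-\tilde V_m$. Subtracting the identities (14) for $m$ waves shows that $k_J$ divides $T$.

Subtracting the identities for $m+1$ waves gives, on $k_I=0$,
$$V_{m+1}-\tilde V_{m+1}-\sum_{i<j}\frac{G(i,j)}{k_{ij}}\,T(ij,\dots)=\sum_{j\in I}\frac{T(1,\dots,\hat j,\dots,m+1)\,V(I\setminus j,\,j)}{k_{I\setminus j}\,E_{I\setminus j}}.$$
Here $T(ij,\dots)$ has the sum of waves $i,j$ as its first argument and the remaining waves as the others. The hat denotes omission.

By $(\ast)$, $E_J$ divides $T$. Hence $T=k_JE_JM$ for a polynomial $M$ with
$$\deg M\le(N+m)-(N+1)=m-1.$$

When any one of the $m$ wave vectors is zero, $T$ vanishes while $k_JE_J$ does not vanish identically. Every monomial of $M$ must therefore involve all $m$ wave vectors. The degree bound forces $M=0$.

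Thus $F$ and $\tilde F$ have the same Taylor series, and $F=\tilde F$. This proves (4).

### 4.3 Third order equations

For $N=3$ only $K_0$ and $K_1$ occur.

- In case (A), they are removed by a translation of $w$ and a shear. A translation of $u$ and a Galilean transformation then give $s=1$ or $s=\sqrt u$.
- In case (B), they are removed by a Galilean transformation and a translation of $w$. Rescaling then gives $s=1$, $s=1/u$ or $s^2=u^{-2}-1$.

These are equations (I)–(V).

Equivalence transformations act affinely on $u$ and multiply $a$ by a constant. By (19), they preserve the form $e\,du$. The function $a$ distinguishes type (A) from type (B), and (20) distinguishes the equations within each type. This completes the proof of Theorem 1. ∎

## 5 Concluding remarks

Inheritance of hydrodynamic reductions remains an effective test when the dispersion relation is reducible. The additional component $k=0$ produces the identities (14), which control equations of every order at once. Together with [9] and [12], Theorem 1 covers all linearly nondegenerate equations (1) of orders three and five whose limit does not integrate to a Hamilton–Jacobi equation.

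The following cases are not treated here.

(a) Limits with $\eta=\kappa=0$. These include (1+1)-dimensional equations and equations of Burgers type.

(b) Equations whose highest term in $\epsilon$ is purely nonlinear in the derivatives, and infinite series in $\epsilon$. The degree bound used in Sect. 4 is not available for them.

(c) The symmetric class of [9] with $\eta=\tau=0$, which involves a second nonlocality $v_y=u_x$.
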